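\documentclass{amsart}

\usepackage{amssymb, amsmath, amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Toric Fano orbifolds with nonzero Witten genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We show that the vanishing of the Witten genus predicted by H\"ohn and Stolz for positive Ricci curvature, and by Liu for circle actions, fails for orbifolds, even toric Fano ones. To every self-dual ternary code we attach infinitely many string toric Fano orbifolds, and we compute their Witten genus, with all twisted sectors included. The ternary Golay code gives $\pm 24\Delta$. The corresponding questions for manifolds are not decided here.
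\end{abstract}

\maketitle

\section{Introduction}

The Witten genus was introduced in \cite{Witten} as the formal index of a Dirac operator on the free loop space of a manifold $M$. If $M$ is string, meaning that it is spin and $\frac{p_1}{2}(M) = 0$, then this genus is a modular form whose constant term is $\widehat A(M)$. The $\widehat A$-genus of a spin manifold vanishes in the presence of positive scalar curvature, by Lichnerowicz, and in the presence of a circle action, by Atiyah and Hirzebruch. The search for analogous statements about the whole modular form has led to the following prediction.

\begin{conjecture}[See \cite{Stolz, Liu, DessaiSurvey, WiemelerToric}]
  \label{conj}
  The Witten genus of a closed connected string manifold $M$ of positive dimension is zero in each of the following cases:
  \begin{enumerate}
  \item $M$ has a metric of positive Ricci curvature; for example, $M$ is Fano.
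  \item $M$ has a metric of nonnegative sectional curvature.
  \item $M$ has a nontrivial circle action; for example, $M$ is quasitoric.
  \end{enumerate}
\end{conjecture}

Part (1) is the conjecture of H\"ohn and Stolz. Parts (2) and (3) were raised as questions by Dessai and by Liu, respectively. Landweber and Stong proved the vanishing for complete intersections in projective space (see \cite{HBJ}), and their theorem has been extended to other ambient spaces in \cite{ChenHan, Xiao, HLL, WiemelerCI}. The vanishing also holds if $SU(2)$ acts nontrivially \cite{Liu, DessaiPin}, or if a torus of dimension greater than $b_2(M)$ acts effectively \cite{WiemelerNote}. Wiemeler \cite{WiemelerToric} proved it for toric Fano manifolds, and for torus manifolds with an invariant metric of nonnegative sectional curvature.

Each part of Conjecture~\ref{conj} makes sense for orbifolds. Here the integral of the Witten class is not the right invariant, since already its constant term is not the index of the Dirac operator. One must add a contribution from every twisted sector, and one must impose the string condition in the integral cohomology of the orbifold. The constant term is then an index again, so Lichnerowicz's theorem applies to it. We show that all three parts nevertheless fail at the next coefficient, and that they fail for one and the same space.

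\begin{theorem}
  \label{thm:1}
  (See Theorem~\ref{thm:main}.) There are infinitely many simply connected string toric Fano orbifolds $X$ of complex dimension $12$ whose orbifold Witten genus is
  \begin{equation*}
    W(X) = \pm 24\Delta = \pm 24\, q\prod_{l \geq 1}(1-q^l)^{24}.
  \end{equation*}
  Each of them has a K\"ahler metric of positive Ricci curvature, an effective Hamiltonian action of a $12$-dimensional torus, and an invariant metric of nonnegative sectional curvature.
\end{theorem}

The string structure on $X$ is unique, so the answer cannot be changed by a choice of discrete torsion. In particular, neither of the two theorems of \cite{WiemelerToric} extends to orbifolds. Our examples have $b_2(X) = \dim_\C X$, and no example has smaller $b_2$:

\begin{theorem}
  \label{thm:2}
  If $X$ is a compact simply connected string toric orbifold with $b_2(X) < \dim_\C X$, then $W(X) = 0$.
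\end{theorem}

We stress that the orbifolds of Theorem~\ref{thm:1} have nontrivial isotropy groups. This paper settles the orbifold form of Conjecture~\ref{conj}, and it neither proves nor disproves any part of the conjecture for manifolds. It does show that a proof for Fano manifolds, quasitoric manifolds, or Hamiltonian actions must use smoothness in an essential way.

\subsection{Related work}

Elliptic genera of orbifolds, as sums over commuting pairs of group elements, come from physics \cite{Vafa} and were developed in \cite{Devoto, DLM, BL}. For the Witten genus and the role of the string structure, see Ando \cite{Ando} and Ando--French \cite{AndoFrench}. Writing a genus as a sum of residues of an elliptic function is the method of Landweber and Stong; it is used in several variables in \cite{ChenHan, Xiao, HLL} and, for gauge theories, in \cite{BEHT}. In our situation the natural integrand is not elliptic. It becomes elliptic after multiplication by an auxiliary function, and the poles of that function account for the nonzero answer.

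The index of a ternary code, which appears in our formula, was studied by Gaiotto and Johnson-Freyd \cite{GJF} as the Witten index of a holomorphic superconformal field theory. We also recall that $24\Delta$ is the smallest positive multiple of $\Delta$ that lifts to a topological modular form \cite{Hopkins}. The proof of Theorem~\ref{thm:2} adapts the argument of Liu \cite{Liu} and Wiemeler \cite{WiemelerNote}.

\subsection{Plan of the paper}

Section~\ref{sec:defs} describes string toric orbifolds and their Witten genus, and it contains the precise statement of the main theorem. The examples are constructed in Section~\ref{sec:examples} as torus quotients of $(S^3)^n$. Section~\ref{sec:sphere} treats a single factor $S^3$, for which we write down a meromorphic function with two kinds of poles. In Section~\ref{sec:proof} we prove the main theorem: the residues at poles of the first kind add up to the Witten genus, the residue theorem trades them for poles of the second kind, and the resulting finite sum is evaluated by the quintuple product identity. Theorem~\ref{thm:2} is proved in Section~\ref{sec:vanishing}.

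\section{Definitions and setup}
\label{sec:defs}

\subsection{String toric orbifolds}

Let $L \subset \Z^m$ be a primitive sublattice of rank $r$, and let $n = m - r$. Let $\Sigma$ be a complete simplicial fan in $(\Z^m/L) \otimes \R$ with $m$ rays, generated by the images of the standard basis vectors. We regard the cones of $\Sigma$ as subsets of $\{1, \dotsc, m\}$. Let $U \subset \C^m$ consist of the points whose set of vanishing coordinates is a cone. In this paper, a \emph{toric orbifold} is a quotient
\begin{equation*}
  X = [U/T_L], \qquad T_L = L \otimes \C^*.
\end{equation*}
These are the compact, simply connected, effective toric Deligne--Mumford stacks \cite{BCS}. We have $\dim_\C X = n$ and $b_2(X) = r$. Cohomology of $X$ always means $T_L$-equivariant cohomology of $U$.

Write $x_1, \dotsc, x_m$ for the coordinate functions on $\Z^m$ and on $\Z^m \otimes \C$. The restriction of $x_i$ to $L$ is a character of $T_L$, whose Chern class is the class of the $i$th toric divisor $D_i$. The tangent bundle of $X$ is stably isomorphic to $\bigoplus_i \OO(D_i)$. We put $D = (D_1, \dotsc, D_m)$, and we note that $\ell(D) = 0$ for every linear form $\ell$ that vanishes on $L$.

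\begin{lemma}
  \label{lem:string}
  The orbifold $X$ is string if and only if there are integers $k_{ij}$, indexed by the unordered pairs $\{i,j\} \notin \Sigma$, such that the quadratic form
  \begin{equation}
    \label{eq:Q}
    Q(x) = \sum_{i=1}^m x_i^2 - 2\sum_{\{i,j\} \notin \Sigma} k_{ij}\, x_i x_j
  \end{equation}
  vanishes on $L$. In this case, the integers $k_{ij}$ and the string structure are unique.
\end{lemma}

\begin{proof}
  The space $U$ is the complement of a union of coordinate subspaces of codimension at least two. It is therefore $2$-connected, and $H^3(U;\Z)$ is free with one generator for each pair $\{i,j\} \notin \Sigma$. In the Serre spectral sequence of $U \to X \to BT_L$, this generator transgresses to $\pm x_ix_j$. Thus $X$ is simply connected, $H^2(X;\Z) = L^*$, and the sequence
  \begin{equation*}
    0 \to H^3(X;\Z) \to H^3(U;\Z) \to \Sym^2 L^* \to H^4(X;\Z)
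  \end{equation*}
  is exact. The odd rational cohomology of $X$ is zero, so $H^3(X;\Z) = 0$. This gives both uniqueness statements.

  The orbifold is spin exactly when $\sum_i x_i$ is even on $L$. In that case $\bigoplus_i \OO(D_i)$ is pulled back from a spin bundle on $BT_L$ with $\frac{p_1}{2} = \frac12\sum_i x_i^2$. By the exact sequence, this class dies on $X$ exactly when the $k_{ij}$ exist. Finally, if the $k_{ij}$ exist then $X$ is automatically spin, because $Q(x) \equiv \sum_i x_i \pmod 2$.
\end{proof}

We denote by $B$ the symmetric bilinear form with $B(x,x) = Q(x)$.

\subsection{The Witten genus}

Fix $\tau$ in the upper half-plane, and set
\begin{equation*}
  \varpi = 2\pi\ii\tau, \qquad q = e^{\varpi}, \qquad \Pi = \Z\varpi + 2\pi\ii\Z, \qquad E = \C/\Pi.
\end{equation*}
Let $\eta = q^{1/24}\prod_{l \geq 1}(1-q^l)$, so that $\Delta = \eta^{24}$, and let
\begin{equation*}
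  \sigma(x) = (e^{x/2} - e^{-x/2}) \prod_{l \geq 1} \frac{(1-q^le^x)(1-q^le^{-x})}{(1-q^l)^2}.
\end{equation*}
This function is odd and entire, its zeros are simple and form the lattice $\Pi$, and for $\lambda, \nu \in \Z$ it satisfies
\begin{equation}
  \label{eq:sigma}
  \sigma(x + \lambda\varpi + 2\pi\ii\nu) = (-1)^{\lambda+\nu} q^{-\lambda^2/2} e^{-\lambda x}\sigma(x).
\end{equation}
The Witten genus of a manifold is the genus with characteristic series $x/\sigma(x)$.

Now let $X$ be a string toric orbifold. For $z \in \C^m$, put $I(z) = \{i : z_i \in \Pi\}$. We call $z$ \emph{admissible} if the complement of $I(z)$ is a cone, that is, if
\begin{equation*}
  X_z := \bigcap_{i \notin I(z)} D_i
\end{equation*}
is nonempty. A point $z = s\varpi + 2\pi\ii t$ of $L \otimes E$, with $s, t \in L \otimes \R$, is the same as a pair of elements $g = e^{2\pi\ii s}$ and $h = e^{2\pi\ii t}$ of the compact torus in $T_L$, and $X_z = [U^{g,h}/T_L]$. Thus the admissible points of $L \otimes E$, of which there are finitely many, index the sectors of $X$.

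Given an admissible point $z$, choose $\alpha \in \Z^m$ such that $z_i \in \alpha_i\varpi + 2\pi\ii\Z$ for all $i \in I(z)$. Define
\begin{equation}
  \label{eq:eps}
  \varepsilon_\alpha(x) = \exp\Bigl(-\sum_{\{i,j\} \notin \Sigma} k_{ij}\,(\alpha_i x_j + \alpha_j x_i - \alpha_i\alpha_j\varpi)\Bigr)
\end{equation}
and
\begin{equation*}
  f_z(x) = \varepsilon_\alpha(x) \prod_{i \in I(z)} \frac{x_i - z_i}{\sigma(x_i)} \prod_{i \notin I(z)} \frac{1}{\sigma(x_i)}, \qquad c(z) = \int_{X_z} f_z(z + D).
\end{equation*}
The function $f_z$ is holomorphic at $z$, and $f_z(z+D)$ is defined by its Taylor series.

The number $c(z)$ does not depend on $\alpha$. Indeed, raising $\alpha_i$ by one for some $i \notin I(z)$ multiplies $\varepsilon_\alpha$ by $\exp(-\sum_j k_{ij}(x_j - \alpha_j\varpi))$. Each $D_j$ occurring here is disjoint from $D_i \supset X_z$, so $j \in I(z)$ and $D_j$ restricts to zero on $X_z$. The extra factor therefore becomes $1$.

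For $\lambda \in \Z^m$, write $|\lambda| = \sum_i \lambda_i$. Translate both $z$ and $x$ by $\lambda\varpi + 2\pi\ii\nu$, where $\lambda, \nu \in \Z^m$, and replace $\alpha$ by $\alpha + \lambda$. By \eqref{eq:sigma} and \eqref{eq:eps}, this multiplies $f_z(x)$ by
\begin{equation}
  \label{eq:mult}
  (-1)^{|\lambda| + |\nu|}\, q^{Q(\lambda)/2}\, e^{B(\lambda, x)}.
\end{equation}
This factor is $1$ when $\lambda, \nu \in L$ and $x \in L \otimes \C$, so the following sum is well-defined.

\begin{definition}
  \label{def:W}
  The \emph{orbifold Witten genus} of $X$ is
  \begin{equation*}
    W(X) = \sum_{z \in L \otimes E \text{ admissible}} c(z).
  \end{equation*}
\end{definition}

The term $z = 0$ is $\int_X \prod_i D_i/\sigma(D_i)$, and it is the only term if $X$ is a manifold.

\begin{remark}
  Definition~\ref{def:W} is the usual sum over commuting pairs, written out for toric orbifolds. The two products in $f_z$ are the tangential and normal factors of the fixed-point formula. By themselves they take values in a line bundle determined by $\frac{p_1}{2}$, and the purpose of the string structure is to trivialize that bundle over the admissible locus; see \cite{Ando, AndoFrench}.

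  There is no freedom in this trivialization. The class $x_ix_j$ corresponds to the Poincar\'e bundle on $E \times E$, and the string structure kills this class by means of the projection $U \to \C^2 \setminus 0$. The admissible locus of $\C^2 \setminus 0$ is the union of the two axes in $E \times E$. Since this curve is reduced, connected, and projective, the Poincar\'e bundle has only one trivialization on it with value $1$ at the origin. Formula \eqref{eq:eps} is the corresponding product of these trivializations.
\end{remark}

\begin{remark}
  Let $z = s\varpi + 2\pi\ii t$, and let $\theta_i$ be the fractional part of $s_i$. Using $Q(s) = 0$, one finds that $f_z(z)$ has order $\frac12\sum_i \theta_i(1-\theta_i)$ in $q$, which is the familiar ground state energy of a twisted sector. Hence only the sectors with $g = 1$ contribute to the constant term of $W(X)$, and their sum is Kawasaki's formula \cite{Kawasaki} for the index of the Dirac operator.
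\end{remark}

\subsection{The main theorem}

Let $\chi_3$ and $\chi_4$ be the nontrivial Dirichlet characters modulo $3$ and $4$. We apply them to integer vectors by taking the product over all coordinates. A \emph{self-dual ternary code} of length $n$ is a subspace $C \subset \F_3^n$ equal to its orthogonal complement under the standard form. Such a code exists only if $4$ divides $n$. Following \cite{GJF}, its \emph{index} is
\begin{equation*}
  \ind(C) = \sum_{c \in C} \chi_3(c).
\end{equation*}

\begin{theorem}
  \label{thm:main}
  Let $C$ be a self-dual ternary code of length $n > 0$. There are infinitely many string toric Fano orbifolds $X$ with $\dim_\C X = b_2(X) = n$ and
  \begin{equation*}
    W(X) = \pm \ind(C)\, \eta^{2n}.
  \end{equation*}
  Each of them is equivariantly diffeomorphic to a quotient of $(S^3)^n$ by an $n$-dimensional subtorus of $(S^1)^{2n}$ acting with finite stabilizers.
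\end{theorem}

\begin{lemma}
  Theorem~\ref{thm:main} implies Theorem~\ref{thm:1}.
\end{lemma}

\begin{proof}
  Let $C$ be the extended ternary Golay code. It is self-dual of length $12$ and minimum weight $6$, and it has $24$ words of weight $12$ \cite{MS}. After changing the signs of some coordinates, we may assume that it contains $\mathbf{1} = (1, \dotsc, 1)$. Let $c$ be a word of weight $12$ with $d$ entries equal to $-1$. Orthogonality to $\mathbf 1$ shows that $3$ divides $d$. The words $c - \mathbf 1$ and $c + \mathbf 1$ have weights $d$ and $12 - d$, so $d \neq 3, 9$. Hence $d$ is even, and $\ind(C) = 24$.

  A Fano orbifold has a K\"ahler metric of positive Ricci curvature by the orbifold version of Yau's theorem \cite[Chapter 5]{BG}. The compact torus of a projective toric orbifold acts effectively and in a Hamiltonian fashion. Finally, by O'Neill's formula, the product of round metrics on $(S^3)^n$ descends to an invariant metric of nonnegative sectional curvature.
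\end{proof}

\section{Orbifolds from ternary codes}
\label{sec:examples}

Let $\Z_{(3)}$ be the ring of rational numbers with denominator prime to $3$. Our orbifolds depend on a matrix
\begin{equation}
  \label{eq:A}
  A \in \operatorname{Mat}_{n \times n}(\Z_{(3)}), \qquad A^{T}A = 3I.
\end{equation}
We write $C(A) \subset \F_3^n$ for the kernel of the reduction of $A$ modulo $3$.

\subsection{Choice of the matrix}

\begin{lemma}
  \label{lem:dense}
  For every self-dual ternary code $C$ of length $n$, there are matrices $A$ as in \eqref{eq:A}, arbitrarily close to $\sqrt3\, I$, such that $C(A) = C$.
\end{lemma}

\begin{proof}
  Let $A_0$ be the block sum of $n/4$ copies of
  \begin{equation*}
    \begin{pmatrix} 0&1&1&1\\ -1&0&1&-1\\ -1&-1&0&1\\ -1&1&-1&0 \end{pmatrix}.
  \end{equation*}
  The rows of this block are pairwise orthogonal of square length $3$, so $A_0$ satisfies \eqref{eq:A}. Modulo $3$ they span an isotropic subspace of dimension two. Hence $C(A_0)$ is self-dual.

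  By Witt's theorem, some element of $O_n(\F_3)$ maps $C$ to $C(A_0)$. It is a product of reflections, and each reflection lifts to the reflection in an integer vector of square length prime to $3$. So it lifts to an element $g \in O_n(\Z_{(3)})$. For every $h \in O_n(\Z_{(3)})$, the matrix $A = hA_0g$ satisfies \eqref{eq:A} and has $C(A) = C$.

  The directions of the integer vectors congruent to $(1, 0, \dotsc, 0)$ modulo $3$ are dense in the unit sphere. As $O_n(\R)$ is generated by reflections, $O_n(\Z_{(3)})$ is dense in it. We may therefore choose $h$ arbitrarily close to $\sqrt3\,(A_0g)^{-1}$.
\end{proof}

\subsection{Definition of the orbifold}

We take $m = 2n$ and write the coordinates as $(x, x') = (x_1, \dotsc, x_n, x_1', \dotsc, x_n')$. Put $y = x' - 2x$ and
\begin{equation*}
  L = \{(x,x') \in \Z^n \times \Z^n : y = Ax\}.
\end{equation*}
This is a primitive sublattice of rank $n$, and we use $x$ as a coordinate on $L \otimes \R$. The quadratic form
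\begin{equation}
  \label{eq:Qcube}
  Q = \sum_{i=1}^n \bigl(x_i^2 + x_i'^2 - 4x_ix_i'\bigr) = \sum_{i=1}^n \bigl(y_i^2 - 3x_i^2\bigr)
\end{equation}
vanishes on $L$ by \eqref{eq:A}. Define
\begin{equation*}
  X_A = [(\C^2 \setminus 0)^n / T_L],
\end{equation*}
where $T_L$ acts on the $i$th factor with weights $x_i$ and $x_i'$.

\begin{lemma}
  \label{lem:Fano}
  If $A$ is sufficiently close to $\sqrt3\, I$, then $\det A > 0$ and the following hold.
  \begin{enumerate}
  \item For every choice of $\ell_i \in \{x_i, x_i'\}$, the map $(\ell_1, \dotsc, \ell_n)\colon L \otimes \R \to \R^n$ has positive determinant.
  \item $X_A$ is a string toric Fano orbifold, and its form \eqref{eq:Q} is \eqref{eq:Qcube}.
  \item $X_A$ is equivariantly diffeomorphic to $[(S^3)^n/(L \otimes S^1)]$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Assume that $A - \sqrt3\, I$ has operator norm less than $\frac12$. Then $\det A > 0$, and for every diagonal matrix $R$ with entries in $[0,1]$, the symmetric part of
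  \begin{equation}
    \label{eq:jac}
    (I - R) + R(A + 2I) = I + (1 + \sqrt3)R + R(A - \sqrt3\, I)
  \end{equation}
  is at least $\frac12 I$. Taking the entries of $R$ in $\{0,1\}$ gives (1).

  For (2), let $\kappa = \sum_i (x_i + x_i')$. A point of $\C^{2n}$ is $\kappa$-semistable if $\kappa$ lies in the cone spanned by the weights of its nonzero coordinates, and it is stable if $\kappa$ lies in the interior of that cone. For the limiting matrix $\sqrt3\, I$ we have $x_i' = (2 + \sqrt3)x_i$, and the following open conditions are satisfied:
  \begin{itemize}
  \item For every choice as in (1), $\kappa$ is a linear combination of the $\ell_i$ with positive coefficients.
  \item At the vector $x$ with $i$th entry $-n$ and all other entries $1$, the form $\kappa$ is negative, while $x_j$ and $x_j'$ are positive for all $j \neq i$.
  \item At $x = (1, \dotsc, 1)$, all $2n$ weights are positive.
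  \end{itemize}
  They continue to hold for nearby $A$. The first two say that the stable and semistable loci both equal $(\C^2 \setminus 0)^n$, and the third says that the quotient is projective. Thus $X_A$ is a toric orbifold whose minimal non-cones are the $n$ pairs corresponding to $(x_i, x_i')$, and its anticanonical class $\kappa$ is ample. It is string by Lemma~\ref{lem:string} and \eqref{eq:Qcube}, with every $k_{ij}$ equal to $2$.

  For (3), fix a point $(u_i, u_i')_i$ of $(\C^2 \setminus 0)^n$ and consider the map
  \begin{equation*}
    L \otimes \R \to \R^n, \qquad x \mapsto \Bigl(\tfrac12\log\bigl(|u_i|^2e^{2x_i} + |u_i'|^2e^{2x_i'}\bigr)\Bigr)_i.
  \end{equation*}
  Its derivative is everywhere of the form \eqref{eq:jac}, so it is strongly monotone and hence a diffeomorphism. Therefore each orbit of $\exp(L \otimes \R) \subset T_L$ meets $(S^3)^n$ exactly once, and transversally.
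\end{proof}

The isotropy group of $X_A$ at the point $u_1' = \dotsb = u_n' = 0$ has order equal to the index of $\{x \in \Z^n : Ax \in \Z^n\}$ in $\Z^n$. This index is a common denominator for the entries of $A$, so it tends to infinity as $A$ tends to the irrational matrix $\sqrt3\, I$. Lemma~\ref{lem:dense} therefore yields infinitely many distinct orbifolds for each code. To prove Theorem~\ref{thm:main}, it remains to show that
\begin{equation}
  \label{eq:goal}
  W(X_A) = \pm\ind(C(A))\,\eta^{2n}.
\end{equation}

\section{The equivariant three-sphere}
\label{sec:sphere}

In this section we consider one factor $\C^2 \setminus 0$. Thus $x$ and $x'$ are single complex variables, $y = x' - 2x$, and
\begin{equation*}
  Q = x^2 + x'^2 - 4xx', \qquad \varepsilon_{\alpha,\alpha'} = \exp\bigl(-2(\alpha x' + \alpha' x - \alpha\alpha'\varpi)\bigr).
\end{equation*}
The multipliers \eqref{eq:mult} define a line bundle $\cN$ on $E \times E$. Fix $a \in \C \setminus \Pi$, and set
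\begin{equation*}
  T = \frac{\sigma(x' - a)\,\sigma(2x + a)}{\sigma(y - a)\,\sigma(a)}, \qquad S = \frac{T}{\sigma(x)\sigma(x')}, \qquad F = \frac{\sigma(2x)}{\sigma(x)\sigma(y)}.
\end{equation*}
The function $S$ has at most simple poles, along the two divisors
\begin{equation*}
  Z^0 = \{\sigma(x)\sigma(x') = 0\}, \qquad Z^1 = \{\sigma(y - a) = 0\}.
\end{equation*}
At a point $p \in \C^2$, define germs
\begin{equation*}
  P^0 = \frac{\varepsilon_{\alpha,\alpha'}}{\sigma(x)\sigma(x')} \quad \text{if } p \in Z^0, \qquad P^1 = \frac{F}{y - y(p)} \quad \text{if } p \in Z^1,
\end{equation*}
where $(\alpha, \alpha')$ is chosen for $p$ as in Section~\ref{sec:defs}. If $p \notin Z^e$, put $P^e = 0$. Note that $F$ is holomorphic near $Z^1$, since $\sigma(2x)/\sigma(x)$ is entire.

\begin{lemma}
  \label{lem:sphere}
  The functions $S$ and $F$ are meromorphic sections of $\cN$. At every point $p \in \C^2$, the germ $S - P^0 - P^1$ is holomorphic.
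\end{lemma}

\begin{proof}
  By \eqref{eq:sigma}, the function $T$ is $2\pi\ii$-periodic in each variable and satisfies
  \begin{equation}
    \label{eq:T}
    T(x + \lambda\varpi,\, x' + \lambda'\varpi) = q^{-2\lambda\lambda'} e^{-2(\lambda x' + \lambda' x)}\, T(x,x').
  \end{equation}
  Dividing by $\sigma(x)\sigma(x')$ produces the multiplier \eqref{eq:mult}. The function $F$ has the same multiplier, by \eqref{eq:sigma} and the identity $Q = y^2 - 3x^2$.

  Since $\sigma$ is odd, we have $T(0,x') = T(x,0) = 1$. By \eqref{eq:T}, it follows that $T = e^{-2\alpha x'}$ on each line $x \in \alpha\varpi + 2\pi\ii\Z$, and this is also the restriction of $\varepsilon_{\alpha,\alpha'}$ for every integer $\alpha'$. The same holds with the two variables exchanged. Hence $S - P^0$ has no pole along the components of $Z^0$ through $p$.

  On the line $y = a$ we have $x' = 2x + a$, so $(y-a)S$ restricts to
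  \begin{equation*}
    \frac{\sigma(2x)\,\sigma(2x+a)}{\sigma(a)\,\sigma(x)\,\sigma(2x+a)} = F|_{y = a}.
  \end{equation*}
  As $S$ and $F$ have equal multipliers, $(y - y_0)S$ restricts to $F$ on the line $y = y_0$ for every $y_0 \in a + \Pi$. Hence $S - P^1$ has no pole along the component of $Z^1$ through $p$.

  The germ $S - P^0 - P^1$ thus has empty polar divisor, so it is holomorphic.
\end{proof}

In particular, the germs $P^e$, taken modulo holomorphic germs, are the principal parts of $S$ along $Z^e$. They glue to a regular section of $\cN(Z^e)|_{Z^e}$ on $E \times E$.

We will also need the Fourier expansions of the two factors of $F$. These are the Jacobi triple product identity and the quintuple product identity (see \cite{Cooper}):
\begin{align}
  \label{eq:triple}
  \sigma(y) &= \eta^{-3} \sum_{w \in \Z} \chi_4(w)\, q^{w^2/8} e^{wy/2}, \\
  \label{eq:quintuple}
  \frac{\sigma(2x)}{\sigma(x)} &= \eta^{-1} \sum_{j \in \Z} \chi_3(j)\chi_4(j)\, q^{j^2/24} e^{jx/2}.
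\end{align}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

Fix $A$ as in Lemma~\ref{lem:Fano}. We work on the abelian variety $\cA = L \otimes E$. Let $dz$ be the holomorphic volume form given by a $\Z$-basis of $L$ that is positively oriented with respect to $x$.

Choose $a_1, \dotsc, a_n \in \C$ whose images in $E$ are linearly independent over $\Z$. Let $\cN_i$, $S_i$, $F_i$, $Z_i^e$, and $P_i^e$ be the pullbacks under $(x_i, x_i')\colon \cA \to E \times E$ of the objects of Section~\ref{sec:sphere}, formed with $a = a_i$. The multipliers of $\cN_1 \otimes \dotsb \otimes \cN_n$ are all equal to $1$, because $Q$ vanishes on $L$.

Any collection of divisors $Z_i^{e_i}$ with distinct indices $i$ meets in the expected codimension or not at all. To see this, choose one of the forms $x_i, x_i', y_i$ for each index in the collection. By Lemma~\ref{lem:Fano}(1), a nontrivial integral relation among the chosen forms must involve some $y_i$. The corresponding equations on $\cA$ then have no common solution, by the independence of the $a_i$.

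For $0 \leq s \leq n$, we can therefore define
\begin{equation*}
  R_s = \sum_{p} \Res_p \bigl(P_1^1 \dotsm P_s^1\, P_{s+1}^0 \dotsm P_n^0\, dz\bigr).
\end{equation*}
Here $p$ ranges over the finite set $Z_1^1 \cap \dotsb \cap Z_s^1 \cap Z_{s+1}^0 \cap \dotsb \cap Z_n^0$, and $\Res_p$ is the Grothendieck residue with respect to these $n$ divisors, in this order. Adding a holomorphic germ to one of the factors does not change the residue, so $R_s$ depends only on the principal parts.

\subsection{Residues}

\begin{lemma}
  \label{lem:R0}
  We have $W(X_A) = R_0$.
\end{lemma}

\begin{proof}
  The points of $\bigcap_i Z_i^0$ are exactly the admissible points. Fix one of them, $z$, and let $g_i$ be the product of those forms among $x_i, x_i'$ whose value at $z$ lies in $\Pi$. Thus $g_i$ has degree one or two. After we translate $z$ to the origin and move unit factors into the numerator, the term of $R_0$ at $z$ becomes
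  \begin{equation*}
    \Res_0 \frac{f_z(z + \cdot\,)\, dz}{g_1 \dotsm g_n}.
  \end{equation*}
  It is therefore enough to prove that
  \begin{equation*}
    \int_{X_z} f(D) = \Res_0 \frac{f\, dz}{g_1 \dotsm g_n}
  \end{equation*}
  for every polynomial $f$ on $L \otimes \C$.

  Let $d = \dim X_z$, which is the number of quadratic $g_i$. Both sides vanish on homogeneous polynomials of degree other than $d$. Both also vanish on the ideal $(g_1, \dotsc, g_n)$; for the left side, this is because the two toric divisors of each factor are disjoint. By Lemma~\ref{lem:Fano}(1), the quotient by this ideal is an Artinian complete intersection, and its part of degree $d$ is its one-dimensional socle.

  Now let $f$ be the product of the $x_i'$ over the indices for which $g_i$ is quadratic. Let $\ell_i = x_i$ for these indices, and let $\ell_i = g_i$ for the others. The right side is $1/\delta$, where $\delta > 0$ is the determinant of $(\ell_1, \dotsc, \ell_n)\colon L \to \Z^n$. The left side is the degree of a point whose isotropy group is the kernel of $(\ell_1, \dotsc, \ell_n)\colon T_L \to (\C^*)^n$, and this is also $1/\delta$.
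\end{proof}

\begin{lemma}
  \label{lem:swap}
  We have $R_{s-1} + R_s = 0$ for $1 \leq s \leq n$.
\end{lemma}

\begin{proof}
  We use the following form of the residue theorem. Let $Z_1, \dotsc, Z_n$ be effective divisors meeting properly on a smooth projective $n$-fold with canonical bundle $K$, and let $\varphi$ be a section of $K(\sum_i Z_i)$ over the finite scheme $\bigcap_i Z_i$. Up to a universal constant, the sum of the residues of $\varphi$ is its image in $H^n(K) = \C$ under the connecting maps of the Koszul complex; see \cite[Chapter 5]{GH} or \cite[Section III.9]{RD}. This map factors through the connecting map into $H^1(\Gamma, \omega_\Gamma)$, where $\Gamma$ is the scheme $\bigcap_{i \neq s} Z_i$. So the sum is zero whenever $\varphi$ extends to a section over $\Gamma$.

  Take $Z_i = Z_i^1$ for $i < s$, $Z_i = Z_i^0$ for $i > s$, and $Z_s = Z_s^0 + Z_s^1$. The product
  \begin{equation*}
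    P_1^1 \dotsm P_{s-1}^1\, S_s\, P_{s+1}^0 \dotsm P_n^0\, dz
  \end{equation*}
  is a regular section of $K(\sum_i Z_i)$ over $\Gamma$, so its residues add up to zero. By Lemma~\ref{lem:sphere}, we may replace $S_s$ by $P_s^0 + P_s^1$ in each local residue. The two summands give $R_{s-1}$ and $R_s$.
\end{proof}

Since $n$ is even, the two lemmas show that $W(X_A) = R_n$.

\subsection{Evaluation of the finite sum}

From now on we identify $L$ with $\{x \in \Z^n : Ax \in \Z^n\}$. Let $Y = AL \subset \Z^n$, and let $N$ be its index. Use $y = Ax$ as the coordinate on $L \otimes \C$, so that $dz = N^{-1} dy_1 \wedge \dotsb \wedge dy_n$. The divisors $Z_i^1$ meet transversally in the points
\begin{equation*}
  y = a + \mu\varpi + 2\pi\ii\nu,
\end{equation*}
where $a = (a_1, \dotsc, a_n)$, and $\mu$ and $\nu$ run over a set of representatives for $\Z^n/Y$. The residue at each point is the value of $N^{-1}F_1 \dotsm F_n$.

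For $w \in \Q^n$, put $e_w(y) = q^{w \cdot w/8} e^{w \cdot y/2}$. For $j \in \Z^n$, put $w(j) = Aj/3$. By \eqref{eq:A}, we have $j \cdot x = w(j) \cdot y$ and $j \cdot j = 3\, w(j) \cdot w(j)$. Hence \eqref{eq:triple} and \eqref{eq:quintuple} give $F_1 \dotsm F_n = \eta^{2n}\,\Psi/\Theta$, where
\begin{equation*}
  \Theta = \sum_{w \in \Z^n} \chi_4(w)\, e_w, \qquad \Psi = \sum_{j \in \Z^n} \chi_3(j)\chi_4(j)\, e_{w(j)}.
\end{equation*}
Both series converge absolutely. For $\mu, \nu \in \Z^n$, define an operator $V_{\mu,\nu}$ by
\begin{equation*}
  (V_{\mu,\nu}f)(y) = (-1)^{|\mu| + |\nu|}\, q^{\mu \cdot \mu/2} e^{\mu \cdot y}\, f(y + \mu\varpi + 2\pi\ii\nu).
\end{equation*}
Then $V_{\mu,\nu}\Theta = \Theta$ by \eqref{eq:sigma}, and
\begin{equation*}
  V_{\mu,\nu}\, e_w = (-1)^{|\mu| + |\nu|}\, e^{\pi\ii w \cdot \nu}\, e_{w + 2\mu}.
\end{equation*}
Consequently,
\begin{equation}
  \label{eq:Rn}
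  R_n = \frac{\eta^{2n}}{\Theta(a)} \cdot \frac1N \sum_{\mu, \nu} (V_{\mu,\nu}\Psi)(a).
\end{equation}

We first sum over $\nu$. Only vectors $j$ with odd entries occur in $\Psi$. For such $j$, the character $\nu \mapsto (-1)^{|\nu|}e^{\pi\ii w(j) \cdot \nu}$ of $\Z^n$ is trivial on $Y$. Indeed, if $\nu = Ax$ with $x \in L$, then modulo $2$ we have
\begin{equation*}
  w(j) \cdot \nu = j \cdot x \equiv |x|, \qquad |\nu| \equiv \nu \cdot \nu = 3\, x \cdot x \equiv |x|.
\end{equation*}
The average of this character over $\Z^n/Y$ is therefore $1$ if $j$ belongs to
\begin{equation*}
  J = \{j \in \Z^n : \text{all entries of $j$ and of $w(j)$ are odd integers}\},
\end{equation*}
and it is $0$ otherwise.

\begin{lemma}
  \label{lem:J}
  The set $J$ is stable under translation by $6L$, and reduction modulo $3$ is a bijection $J/6L \to C(A)$. The sign $\chi_4(j)\chi_4(w(j))$ is constant on $J$.
\end{lemma}

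\begin{proof}
  Let $L' = \{j \in \Z^n : w(j) \in \Z^n\}$. The map $j \mapsto (j, w(j))$ identifies $L'$ with a primitive sublattice of $\Z^{2n}$, so it embeds $L'/2L'$ in $\F_2^{2n}$. The image has dimension $n$, and it is isotropic for the standard form because $j \cdot j' = 3\, w(j) \cdot w(j')$. Hence it equals its orthogonal complement. Each of its vectors is orthogonal to itself and so to the all-ones vector, which therefore lies in the image. This shows that $J$ is nonempty and is a single coset of $2L'$ in $L'$.

  Adding $2j' \in 2L'$ to $j \in J$ multiplies $\chi_4(j)\chi_4(w(j))$ by $(-1)^{|j'| + |w(j')|}$. This equals $1$, by the orthogonality just noted.

  The kernel of the reduction map $L' \to \F_3^n$ is $3L$, and its image is contained in $C(A)$. Conversely, if $j \in \Z^n$ reduces to an element of $C(A)$, then $w(j) \in \Z_{(3)}^n$. Multiplying $j$ by a suitable integer congruent to $1$ modulo $3$ then moves it into $L'$. Thus $L'/3L \cong C(A)$. Since $J$ is a coset of $2L'$ in $L'$ and $2$ is invertible modulo $3$, the first assertion follows.
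\end{proof}

Denote the constant sign of Lemma~\ref{lem:J} by $\epsilon$. For a vector $w$ with odd entries, we have $\chi_4(w + 2\mu) = (-1)^{|\mu|}\chi_4(w)$. Therefore
\begin{align*}
  \frac1N \sum_{\mu,\nu} V_{\mu,\nu}\Psi
  &= \sum_{j \in J} \sum_{\mu} \chi_3(j)\chi_4(j)(-1)^{|\mu|}\, e_{w(j) + 2\mu} \\
  &= \epsilon \sum_{j \in J} \chi_3(j) \sum_{\mu} \chi_4(w(j) + 2\mu)\, e_{w(j) + 2\mu}.
\end{align*}
When $j$ runs through a coset of $6L$, the value $\chi_3(j)$ is constant and $w(j)$ runs through a coset of $2Y$. As $\mu$ also runs through representatives for $\Z^n/Y$, the vector $w(j) + 2\mu$ takes each value with odd entries exactly once. Each coset therefore contributes $\epsilon\,\chi_3(j)\,\Theta$. By Lemma~\ref{lem:J},
\begin{equation*}
  \frac1N \sum_{\mu,\nu} V_{\mu,\nu}\Psi = \epsilon\, \ind(C(A))\, \Theta.
\end{equation*}
Substituting this into \eqref{eq:Rn} gives \eqref{eq:goal}, and Theorem~\ref{thm:main} is proved. \qed

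\section{Proof of Theorem~\ref{thm:2}}
\label{sec:vanishing}

We return to the general notation of Section~\ref{sec:defs} and assume that $r < n$. The $B$-orthogonal complement of $L$ has rank at least $m - r = n > r$, so it contains a vector $\xi \in \Z^m$ that is not in $L \otimes \Q$. Adding an element of $L \otimes \Q$ to $\xi$ does not change $Q(\xi)$. In this way we can reach a nonzero vector supported on a maximal cone, where $Q$ is a sum of squares. Hence $b := Q(\xi)$ is a positive integer.

For $u \in \C$, define
\begin{equation*}
  W(u) = \sum_z c(z),
\end{equation*}
where $z$ runs over the admissible points of $u\xi + L \otimes \C$ modulo $L \otimes \Pi$. This is well-defined by \eqref{eq:mult}, because $B(L, \xi) = 0$. Clearly $W(0) = W(X)$.

We claim that $W(u)$ is entire. Let $z \in \C^m$ be admissible and let $v \in \C^m$ be small. For each maximal cone $\gamma$, let $v^\gamma$ be the unique element of $v + L \otimes \C$ supported on $\gamma$. The admissible points of $z + v + L \otimes \C$ near $z$ are the points $z + v^\gamma$, where $\gamma$ contains the complement of $I(z)$. These cones correspond to the torus-fixed points of $X_z$, and we write $N_\gamma$ for the orders of their isotropy groups. For generic $v$, the sum of $c$ over these nearby points is
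\begin{equation}
  \label{eq:loc}
  \sum_\gamma \frac{f_z(z + v^\gamma)}{N_\gamma \prod_{i \in \gamma \cap I(z)} v_i^\gamma}.
\end{equation}
Apply the orbifold localization formula \cite{Meinrenken} to each term of the Taylor series of $f_z$. It identifies the meromorphic germ \eqref{eq:loc} with the equivariant integral of $f_z(z + D)$ over $X_z$, which is a power series in $v$ with constant term $c(z)$. So \eqref{eq:loc} is holomorphic at $v = 0$. For nongeneric small $v$, the same argument at each of the nearby admissible points shows that this holomorphic function still equals the sum of their contributions. Finally, every admissible point for $u$ close to $u_0$ is close to an admissible point for $u_0$. This proves the claim.

Apply \eqref{eq:mult} with $\lambda$ or $\nu$ equal to $\xi$. Since $|\xi| \equiv b \pmod 2$, we obtain
\begin{equation*}
  W(u + 2\pi\ii) = (-1)^b\, W(u), \qquad W(u + \varpi) = (-1)^b q^{b/2} e^{bu}\, W(u).
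\end{equation*}
By \eqref{eq:sigma}, the entire function $\sigma(u)^b\, W(u)$ is then $\Pi$-periodic, hence constant. It vanishes at $u = 0$ because $b > 0$. Thus $W(u)$ is identically zero, and in particular $W(X) = 0$. \qed

\end{document}
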